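# Fermionic SK-models with arbitrary moment-conserving interactions: A universal linear pseudogap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fermions with a range-free Gaussian Ising interaction of strength $J$ are studied in the presence of a second Hamiltonian $H_0$. We require only that $H_0$ be independent of the Ising couplings and conserve the $z$-moment of every site, or of every block of bounded size. We prove that in a magnetic phase the one-particle spectral weight within $\epsilon$ of the Fermi level is at most $K(\epsilon+T)^2/(qJ^2)$. Here $q$ bounds the mean square moment from below and $K$ depends only on the block size. The bound holds at every temperature, including for exact ground states. It shows that the linear pseudogap predicted for the fermionic Sherrington–Kirkpatrick (SK) model cannot be filled by pair hopping, Coulomb forces, random Hubbard couplings, Ising coupling to a metal, or fermion hopping inside the blocks, whatever their strength. Hubbard lattices diluted below the percolation threshold obey the same bound up to a power of a logarithm. The proof uses no single-site solution. It rests on a bound for the Parisi function that holds on an arbitrary background.

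## I. Introduction

Frustrated magnetic order depletes the spectrum near the Fermi level. Oppermann and Sherrington [1] studied this effect in the fermionic SK model with Hubbard coupling $U$. From up to four steps of replica symmetry breaking (RSB) they inferred a pseudogap $\rho(E)\simeq c_1|E-E_F|$ with $c_1\approx0.13$. They left open how it responds to hopping of pairs or single fermions, to long-range Coulomb forces, and to s–d coupling.

Pérez Castillo and Sherrington [2] later identified $\rho$ with a local field distribution of a classical spin-1 glass, and again asked about terms that are not functions of the occupation numbers. For the Ising SK model the linear law goes back to Refs. [3,4], and Pankov's scaling solution [5] gives the slope $0.301$. Full RSB has recently been proved for that model at positive and zero temperature [6–8], together with $T^2<1-q_{EA}<2T^2$ for $T<J=1$ [7]. These analyses depend on reducing the model to a single site, which is no longer possible once general interactions are added.

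Stability arguments of Efros–Shklovskii type [9–11] give an upper bound with the same exponent. They are heuristic, and they assume that excitation energies add up to pair terms. They have been extended to a quantum electron glass [12], while mean-field numerics with hopping on a Bethe lattice find a nonzero density of states at the Fermi level [13]. We know of no proof of the pseudogap for a general interacting or non-commuting model.

We consider the grand-canonical Hamiltonian
$$
H=H_0-\sum_{i<j}J_{ij}\sigma_i\sigma_j,\qquad \sigma_i=n_{i\uparrow}-n_{i\downarrow},\tag{1}
$$
on $N$ sites, with independent centered Gaussian $J_{ij}$ of variance $J^2/N$. The Hilbert space is finite-dimensional and may contain further degrees of freedom. The chemical potential is part of $H_0$. We make one assumption.

> There are disjoint blocks $b$ of $|b|\le\ell$ sites such that $H_0$ commutes with every $S_b=\sum_{i\in b}\sigma_i$. The blocks and $H_0$ may be random but are independent of the $J_{ij}$.

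The blocks need not cover all sites, and $H_0$ need not be local, small or classical. The model of Ref. [1] is a case with $\ell=1$.

Let $P_m$ be the Gibbs weights of the eigenstates of $H$, uniform on the ground space if $T=0$. The local spectral measure and the weight near the Fermi level are
$$
\rho_{i\alpha}=\sum_{m,m'}P_m\Big\{|\langle m'|c^\dagger_{i\alpha}|m\rangle|^2\delta_{E_{m'}-E_m}+|\langle m'|c_{i\alpha}|m\rangle|^2\delta_{E_m-E_{m'}}\Big\},
$$
$$
\mathcal N(\epsilon)=\frac1N\,\mathbb E\sum_b\sum_{i\in b}\sum_{\alpha}\rho_{i\alpha}([-\epsilon,\epsilon]),\tag{2}
$$
where $\mathbb E$ averages over disorder. The mean square moment is
$$
Q=\frac1N\sum_b S_b^2/|b|\in[0,1].\tag{3}
$$

**Main result.** *For all $T\ge0$, $\epsilon>0$ and $0<q\le1$,*
$$
\mathcal N(\epsilon)\le K\left[\frac{(\epsilon+T)^2}{qJ^2}+\operatorname{Prob}(Q<q)\right]+o(1)\qquad(N\to\infty).\tag{4}
$$
*Here $K\le(2\ell)^{k_0}$ with an absolute constant $k_0$. The probability includes disorder and thermal averages, and $o(1)$ is uniform in $H_0$ and in the blocks.*

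We call a phase magnetic if $\operatorname{Prob}(Q<q)\to0$ for some $q>0$. In such a phase at $T=0$, Eq. (4) is the integrated form of $\rho(E)\le{\rm const}\,|E-E_F|$. Its exponent is the one predicted in Refs. [1,3–5]. No lower bound can hold in this generality, since $H_0$ may open a hard gap.

The paper has three parts.

**A)** [Sec. II] The spectral weight is reduced to a classical problem with an arbitrary background energy.

**B)** [Secs. III–V] The classical problem is treated with the Ghirlanda–Guerra identities [14,15] and Panchenko's ultrametricity theorem [16]. The main step is the bound on the Parisi function in Sec. IV.

**C)** [Sec. VI] The result is applied to model extensions proposed in Ref. [1].

Energies are measured in units of $J$. The symbol $K$ denotes constants, varying from line to line, that are bounded by a fixed power of $2\ell$.

## II. Reduction of the spectral weight to a classical problem

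### A. Sector free energies

Put $s_b=S_b/\sqrt{|b|}$, and for $b\ne b'$ put
$$g_{bb'}=\Big(\frac{N}{|b||b'|}\Big)^{1/2}\sum_{i\in b,\,j\in b'}J_{ij}.$$
For $b<b'$ these are independent standard Gaussians. They are independent of the residuals $J_{ij}-g_{bb'}/\sqrt{N|b||b'|}$ and of all couplings that do not join two blocks. Hence
$$
H=H'-X(s),\qquad X(s)=N^{-1/2}\sum_{b<b'}g_{bb'}s_bs_{b'},\tag{5}
$$
where $H'$ is independent of $g$ and commutes with all $s_b$. We condition on $H'$ and the blocks. All estimates will be uniform in them.

For each sector $s=(s_b)$ let $W(s)=-T\ln{\rm Tr}_s\,e^{-H'/T}$. At $T=0$, let $W(s)$ be the lowest eigenvalue of $H'$ in the sector. Write $G(s)$ for the probability of the sector and $\langle\cdot\rangle$ for its average. For $T>0$ we have $G\propto e^{(X-W)/T}$, and at $T=0$ it is supported on the maximizers of $X-W$.

Let $s^{b\tau}$ arise from $s$ by $S_b\to S_b+\tau$, with $\tau=\pm1$. This move costs
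$$
\Delta_{b\tau}(s)=W(s^{b\tau})-W(s)-\frac{\tau h_b}{\sqrt{|b|}},\qquad h_b=N^{-1/2}\sum_{b'\ne b}g_{bb'}s_{b'}.\tag{6}
$$
We set $\Delta_{b\tau}=+\infty$ if the move is impossible.

Exactly $2|b|$ of the operators $c_{i\alpha},c_{i\alpha}^\dagger$ perform the move $(b,\tau)$, and each has norm one. The weight that one of them contributes to $[-\epsilon,\epsilon]$ from sector $s$ is at most $G(s)$. It is also at most $e^{\epsilon/T}G(s^{b\tau})$, because $P_m\le e^{\epsilon/T}P_{m'}$ for the transitions counted. Therefore
$$
\mathcal N(\epsilon)\le\frac{2\ell}{N}\sum_{b,\tau}\mathbb E\big\langle\min\{1,e^{(\epsilon-\Delta_{b\tau})/T}\}\big\rangle.\tag{7}
$$
At $T=0$ the minimum is to be read as $1(\Delta_{b\tau}\le\epsilon)$.

### B. A test function and detailed balance

Set $u=\epsilon+2T$ and $\varphi(\Delta)={\rm sech}(1+\Delta/u)$, and define
$$
\Phi=\frac1N\sum_{b,\tau}\varphi(\Delta_{b\tau}),\qquad
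\Psi=-\frac uN\sum_{b,\tau}\varphi'(\Delta_{b\tau}),\qquad Y=\Psi-\frac{\Phi}{6}.\tag{8}
$$
Note that $-u\varphi'=\varphi\tanh(1+\Delta/u)$ and $Y\le\Phi\le2$.

Let $D=N^{-1}\sum_{b,\tau}\mathbb E\langle\delta_{\Delta_{b\tau}}\rangle$. Reversing a move gives $D(-d\Delta)=e^{-\Delta/T}D(d\Delta)$ for $\Delta>0$. At $T=0$ there is no weight on $\Delta<0$.

For $\Delta\ge0$ the minimum in (7) is at most $e^{1-\Delta/u}\le e^2\varphi(\Delta)$. The total weight of $\Delta<0$ is at most $e\int\varphi\,dD$. Thus $\mathcal N(\epsilon)\le21\ell\,\mathbb E\langle\Phi\rangle$.

To compare $\Psi$ with $\Phi$, pair $\Delta=uy>0$ with $-\Delta$. The two contribute to $\mathbb E\langle\Phi\rangle$ in the ratio $1:\lambda$, where
$$\lambda=e^{-uy/T}\,\frac{\cosh(1+y)}{\cosh(1-y)}\le e^{-2(y-1)_+}.$$
Since $\tanh1>\frac23$ and $\tanh2-\frac1{2e}>\frac23$,
$$\tanh(1+y)+\lambda\tanh(1-y)\ge\tfrac23\ge\tfrac13(1+\lambda).$$
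An atom at $\Delta=0$ contributes with the factor $\tanh 1$. Hence $\mathbb E\langle\Psi\rangle\ge\frac13\mathbb E\langle\Phi\rangle$, and
$$
\mathcal N(\epsilon)\le126\,\ell\;\mathbb E\langle Y\rangle.\tag{9}
$$
The quantity $Y$ is large when the distribution of $\Delta$ rises abruptly on the scale $u$. We now show that the Gaussian couplings forbid this.

## III. Replica structure on an arbitrary background

### A. The tilted measure

Let $W$ be any nonrandom real function, and fix any $0<\beta<\infty$, not necessarily equal to $1/T$. Define
$$G'\propto1(Q\ge q)\,e^{\beta(X-W)},\qquad \kappa=\frac{u}{8\sqrt\ell},\qquad \Lambda=\frac1{\kappa N}\ln\langle e^{\kappa NY}\rangle_{G'}.$$
We shall prove that, uniformly in $W$ and the blocks,
$$
\mathbb E\,\Lambda_+\le Ku^2/q+o(1).\tag{10}
$$

The summand of $NY$ has derivative at most $2/u$ in $\Delta$. Each $g_{bb'}$ enters four of the $\Delta$'s, with coefficient at most $\sqrt{\ell/N}$. Therefore
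$$
|\partial(\kappa NY)/\partial g_{bb'}|\le N^{-1/2}.\tag{11}
$$
It follows that the logarithms of the partition sums are $O(\sqrt N)$-Lipschitz in $g$ and have sub-Gaussian fluctuations of that order. So it suffices to bound $\mathbb E\Lambda$. Since $Q$ takes at most $\ell!N+1$ values, we may also restrict $G'$ to a single value $Q\ge q$, at a cost $O(\sqrt{N\ln N})$ in $\kappa N\,\mathbb E\Lambda$.

Write $[y]=N^{-1}\sum_by_b$ for block averages. We add the standard perturbation $V=N^{1/3}\sum_{p\ge1}2^{-p}\xi_pV_p$, with $\xi_p\in[1,2]$. The $V_p$ are independent centered Gaussian fields with covariance $([ss']/Q)^p$. This changes each expected log partition sum by $O(N^{2/3})$. By convexity in the tilt,
$$\mathbb E\Lambda\le\mathbb E\langle Y\rangle_{\tilde G}+o(1),\qquad \tilde G\propto G'e^{\kappa NY+V}.$$

Draw replicas $s^1,s^2,\dots$ from $\tilde G$. Their distances and overlaps are $a_{ll'}=[(s^l-s^{l'})^2]$ and $R_{ll'}=Q-a_{ll'}/2$. For functions $y_b=y(s^1_b,\dots,s^n_b)$ and $z_b$ of the same kind, put
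$$\mathcal J(y,z)=N^{-3/2}\sum_{b\ne b'}g_{bb'}y_bz_{b'}.$$
The *data* of $n$ replicas are all such $[y]$ and $\mathcal J(y,z)$, together with $\Phi$ and $\Psi$ of each replica.

Take any sequence of backgrounds $W$ and block structures. Pass to a subsequence along which $Q$ converges and the data converge jointly in law. It suffices to prove $\mathbb EY\le Ku^2/Q$ in every such limit. Until the end of Sec. V A, $\mathbb E$ includes the replica average.

### B. The tree of replicas

Let $\zeta$ be the limiting law of $a=a_{12}$. We use two published results.

*Ghirlanda–Guerra identities.* For suitable $N$-dependent $\xi_p$, the conditional law of $a_{l,n+1}$, given the data of the first $n$ replicas, is in the limit
$$
\frac1n\Big(\zeta+\sum_{l'\le n,\ l'\ne l}\delta_{a_{ll'}}\Big),\qquad l\le n.\tag{12}
$$
This is proved in Sec. 3.2 of Ref. [15], under the hypothesis that the fluctuations of the log partition sum are small compared with the variance of $V$. Here these are $O(N^{1/2})$ and of order $N^{2/3}$. That proof uses only that the self-overlap is constant and that the test function is bounded and independent of $V$. It therefore applies to our configurations and to test functions that depend on $g$.

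*Ultrametricity.* The identities (12) imply $a_{12}\le\max(a_{13},a_{23})$ almost surely [16].

Put $\pi(A)=\zeta([A,\infty))$ and $\gamma(A)=\beta\pi(A)$. Any such tail function satisfies
$$
\zeta\{A:\pi(A)\le c\}\le c.\tag{13}
$$
In particular $\pi(A)>0$ for $\zeta$-almost every $A$.

An *$A$-star* is a set of at least two replicas, called leaves, with all mutual distances equal to $A>0$. The *branch* of a leaf is the open ball of radius $A$ around it. A leaf is *bare* if its branch contains no other replica under consideration. We write $\mathbb E_A$ for expectation given an $A$-star. The following facts hold for $\zeta$-almost every $A>0$.

(i) Ultrametric balls are nested or disjoint, and (12) gives the probability of each ball. So the law of the distances from a new replica to the old ones depends only on the old distances. Conditioning on the position of the new replica leaves the law of the old data unchanged.

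(ii) Suppose $n$ replicas contain a maximal $A$-star with $k$ leaves. By (12), a new replica is a further bare leaf with probability $\{k\pi(A)-\zeta((A,\infty))\}/n>0$. We may thus add bare leaves at will. Bare leaves are exchangeable.

(iii) Given only an $A$-star with $n$ leaves, a new replica $r$ lies in a specified branch with probability $(1-\pi(A))/n$. It lies outside all branches with probability $\pi(A)$. Its distance $d$ from the nearest leaf has law $\zeta$ below $A$, an atom of mass at most $\pi(A)$ at $A$, and law $\zeta/n$ above $A$. Hence, for nondecreasing $\theta\ge0$,
$$
\mathbb E_A\,\theta(d)\le2\int\theta\,d\zeta.\tag{14}
$$

(iv) If $s^i,s^j$ are bare leaves and $v$ is a blockwise function of the remaining replicas, then
$$
[(s^i-s^j)v]=0\quad\text{almost surely.}\tag{15}
$$
To see this, add $k$ pairs of bare leaves. Their differences are orthogonal and have squared norm $A$. Bessel's inequality and exchangeability give $\mathbb E[(s^i-s^j)v]^2\le A\,\mathbb E[v^2]/k$. Now let $k\to\infty$.

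Finally, $[(\sum_ls^l)^2]\ge0$ on arbitrarily large stars forces $R_{12}\ge0$, which is Talagrand's positivity principle. Thus $a\le2Q\le2$.

### C. Integration by parts

We have $|s_b|\le\sqrt\ell$. The nonzero entries of a difference $x=s^1-s^2$ satisfy $\ell^{-1/2}\le|x_b|\le2\sqrt\ell$, so
$$
\frac a{4\ell}\le[1(x\ne0)]\le\ell a,\qquad[|x|]\le\sqrt\ell\,a.\tag{16}
$$
The norm of the Gaussian matrix gives $|\mathcal J(y,z)|\le2\sqrt{[y^2][z^2]}$ in the limit.

Let $y,z$ depend on $n$ replicas and let $r=s^{n+1}$. Gaussian integration by parts in $g$ gives
$$
\mathbb E\,\mathcal J(y,z)=\beta\,\mathbb E\Big\{\sum_{l\le n}[ys^l][zs^l]-n[yr][zr]\Big\}+{\rm err},\qquad|{\rm err}|\le2n\,\mathbb E\,[|y|]\,[|z|].\tag{17}
$$
The error comes from the tilt and is bounded by (11). Any continuous function of the distances among the first $n$ replicas may be inserted, so (17) also holds with $\mathbb E_A$.

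Taking $n=1$ and $y=z=s^1$ gives $\beta\,\mathbb E(Q^2-R_{12}^2)\le4Q$. Since $R_{12}\ge0$, we have $Q^2-R_{12}^2\ge Qa/2$, and so
$$
\beta\,\mathbb Ea\le8.\tag{18}
$$

## IV. A bound on the Parisi function

This section proves that, for all $A>0$,
$$
\gamma(A)\le\frac{K}{\sqrt{QA}}.\tag{19}
$$
The quantity $\pi(A)$ is Parisi's $x$ at overlap $Q-A/2$. Thus (19) is a one-sided form of the scaling law of Ref. [5], valid on every background.

The argument turns on the *collision density*
$$\Gamma(A)=\mathbb E_A\big[1(s^1\ne s^2)\,1(s^3\ne s^4)\big],$$
defined on a star with four leaves. It measures how often two separate pairs disagree on the same block.

### A. Frequent collisions

We first show that
$$
\gamma(A)\,\Gamma(A)^2\le KA^{3/2}.\tag{20}
$$
This plays the role of the de Almeida–Thouless stability condition. Put $w=1(s^1\ne s^2)$ and $y=w(s^3-s^4)$. We estimate $\mathbb E_A\mathcal J(y,y)$ from both sides.

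*Upper bound.* Enlarge the star to $2k+2$ leaves and put $y^j=w(s^{2j+1}-s^{2j+2})$ for $1\le j\le k$. These vectors share a support of at most $\ell AN$ blocks. Their Gram matrix is bounded by that of the unweighted differences, which is $A$ times the identity. Hence $\sum_{j,j'}[y^jy^{j'}]^2\le kA^2$.

At finite $N$ there are at most $2^N(4\ell+1)^{k\ell AN}$ tuples with these two properties. For each fixed tuple, $\sum_j\mathcal J(y^j,y^j)$ is a centered Gaussian of variance at most $2kA^2/N$. Apply a union bound, with $A$ replaced by rational numbers decreasing to it. In the limit this gives, almost surely,
$$\frac1k\sum_j\mathcal J(y^j,y^j)\le2A\sqrt{k^{-1}\ln2+\ell A\ln(4\ell+1)}.$$
Exchangeability and $k\to\infty$ yield $\mathbb E_A\mathcal J(y,y)\le KA^{3/2}$.

*Lower bound.* Apply (17) with $n=4$. The error is at most $8\ell A^2$. By (15), $[yr]=0$ unless $r$ lies in branch 3 or 4.

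Suppose $r$ lies in branch 3. Add $k$ bare leaves and call their average $m$. By (15),
$$[w(s^4-m)r]=[w(s^4-m)s^3]=0.$$
Applying (15) to the family without $r$ gives $[w(s^3-m)m]=O(1/k)$, since only the $k$ diagonal terms among $k^2$ survive. Thus
$$[yr]=[w(s^3-m)(r-m)]+O(1/k),\qquad[ys^3]=[w(s^3-m)^2]+O(1/k).$$
The tree is symmetric under $s^3\leftrightarrow r$. So the Cauchy–Schwarz inequality and (i) show that the conditional mean of $[yr]^2$ is at most $\mathbb E_A[ys^3]^2$. Branch 4 is the same.

Each of these branches has probability $(1-\pi(A))/4$. The expected curly bracket in (17) is therefore at least $2\pi(A)\,\mathbb E_A[ys^3]^2$. By the symmetry $s^3\leftrightarrow s^4$,
$$\mathbb E_A[ys^3]=\tfrac12\mathbb E_A[w(s^3-s^4)^2]\ge\Gamma/(2\ell).$$
Comparison with the upper bound proves (20).

### B. Rare collisions

On a star with three leaves put $z=1(s^2=s^3)(s^1-s^2)$. Apply (17) to $\mathcal J(z,s^1)$ with $n=3$. Using $[s^1v]=Q-\frac12[(s^1-v)^2]$ for any replica $v$, we obtain
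$$\mathbb E_A\mathcal J(z,s^1)=QB-\tfrac12B'+{\rm err}.$$
Here $B$ and $B'$ are the values of $\beta\,\mathbb E_A\{\sum_lF(s^l)-3F(r)\}$ for
$$F(v)=[zv]\qquad\text{and}\qquad F(v)=[(s^1-v)^2]\,[zv],$$
respectively. Let $I_l$ indicate that $r$ lies in branch $l$, and let $I_0$ indicate that it lies outside all branches. By (i) and (iii),
$$
\mathbb E_A\Big\{\sum_lF(s^l)-3F(r)\Big\}=3\sum_{l=1}^3\mathbb E_A\,I_l\{F(s^l)-F(r)\}+\mathbb E_A\,I_0\Big\{\sum_lF(s^l)-3F(r)\Big\}.\tag{21}
$$

*Upper bound on $B$.* For the second choice of $F$, each curly bracket on the right of (21) is at most $KAd$ in modulus. This follows from $|[zv]|\le\ell A$ and $|[z(s^l-r)]|\le2\ell\,[(s^l-r)^2]$, together with $d\ge A$ outside the branches. Equations (14) and (18) then give $|B'|\le KA$.

Also $|\mathcal J(z,s^1)|\le2\sqrt{AQ}$, $|{\rm err}|\le KA\sqrt Q$ and $A\le2Q\le2$. Hence
$$
B\le K\sqrt{A/Q}.\tag{22}
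$$

*Lower bound on $B$.* Take $F(v)=[zv]$ in (21) and distinguish the positions of $r$.

- In branch 1, the symmetry $s^1\leftrightarrow r$ turns $z(s^1-r)$ into $\frac12\,1(s^2=s^3)(s^1-r)^2\ge0$.
- In branch 2, $|z(s^2-r)|\le4\ell\,1(s^1\ne s^3)1(s^2\ne r)$.
- In branch 3, $|z(s^3-r)|\le4\ell\,1(s^1\ne s^2)1(s^3\ne r)$.
- Outside the branches,
$$z(s^1+s^2+s^3-3r)=z^2+3z(s^2-r)\ge z^2-12\ell\,1(s^1\ne s^3)1(s^2\ne r).$$

Every negative term thus contains a product $ww'$. Here $w$ indicates disagreement of two bare leaves, and $w'$ indicates disagreement of $r$ with the third leaf, at distance $d$. By (16), $[ww']\le\ell\min(d,A)$.

For a second bound, add $k$ pairs of bare leaves and let $\bar w$ be the average of their indicators. Given the position of $r$, exchangeability and the Cauchy–Schwarz inequality give
$$\mathbb E[ww']=\mathbb E[\bar ww']\le\sqrt{\ell d\,(\Gamma+1/k)}.$$
Letting $k\to\infty$, we obtain $\mathbb E[ww']\le\ell\,\theta(d)$, where
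$$\theta(d)=\min\{d,\sqrt{\Gamma d},A\}.$$

For the positive term we use
$$1(s^1\ne s^2)1(s^3=s^4)\le1(s^1\ne s^3=s^4)+1(s^2\ne s^3=s^4).$$
With (16) this gives $\mathbb E_A[z^2]\ge(A/4\ell-\Gamma)/(2\ell)$. Using (14), we arrive at
$$
B\ge\frac{\gamma(A)}{2\ell}\Big(\frac A{4\ell}-\Gamma\Big)-K\beta\int\theta\,d\zeta.\tag{23}
$$

### C. Combination of the two estimates

Let $M\le2\beta$ be the $\zeta$-essential supremum of $\gamma(a)\sqrt a$. For any $A>0$, almost every $a\ge A$ satisfies $\pi(a)\le M/(\beta\sqrt A)$. By (13), $\gamma(A)\le M/\sqrt A$ for every $A>0$. It remains to bound $M$.

Assume $M>0$. Choose $A$ with $\gamma(A)\sqrt A\ge M/2$ at which (20), (22) and (23) hold. Put $c=\Gamma(A)/A$. If $c\le1$, then
$$\beta\int\theta\,d\zeta\le\int_0^\infty\gamma(a)\,\theta'(a)\,da\le M\sqrt{Ac}\,\big(2+\ln(1/c)\big).$$
For $c\le1/(4\ell)$, Eq. (23) therefore gives
$$B\ge M\sqrt A\,\Big\{\frac1{4\ell}\Big(\frac1{4\ell}-c\Big)-K\sqrt c\,\big(2+\ln(1/c)\big)\Big\}.$$
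There is a number $c_0$, an inverse power of $2\ell$, such that the curly bracket exceeds $1/(32\ell^2)$ for $c\le c_0$.

If $c\le c_0$, then (22) gives $M\le K/\sqrt Q$. If $c>c_0$, then (20) gives $M\le K/c_0^2$. Since $Q\le1$, this proves (19) in both cases.

## V. The pseudogap at finite and zero temperature

### A. Proof of the classical estimate

Put $\chi_b=\sqrt{|b|}\,\{\varphi(\Delta_{b+})-\varphi(\Delta_{b-})\}$, evaluated on $s^1$, and write $\Phi=\Phi(s^1)$. Then
$$|\chi_b|\le\sqrt\ell,\qquad[|\chi|]\le\sqrt\ell\,\Phi,\qquad[\chi^2]\le\ell\Phi.$$
By (6),
$$\frac{\partial\chi_b}{\partial g_{bb'}}=-\{\varphi'(\Delta_{b+})+\varphi'(\Delta_{b-})\}\frac{s^1_{b'}}{\sqrt N}.$$
Integration by parts at finite $N$ therefore produces one more term than in (17):
$$
\mathbb E\,\mathcal J(\chi,s^1)=\frac Qu\,\mathbb E\Psi+\beta\,\mathbb E\Big\{Q[\chi(s^1-s^2)]+\frac a2[\chi s^2]\Big\}+{\rm err}+o(1).\tag{24}
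$$
In the limit, the left side and the error are both at most $K\sqrt{Q\,\mathbb E\Phi}$ in modulus. In the curly bracket,
$$|[\chi(s^1-s^2)]|\le\ell\min(a,2\Phi),\qquad|[\chi s^2]|\le\sqrt{\ell Q\Phi}.$$

By (12) with $n=1$, the distance $a$ is independent of $\Phi$ in the limit. Equations (18) and (19) then give
$$\beta\,\mathbb E\,a\sqrt\Phi\le8\sqrt{\mathbb E\Phi},\qquad\beta\,\mathbb E\min(a,2\Phi)=\mathbb E\int_0^{2\Phi}\gamma(A)\,dA\le K\sqrt{\mathbb E\Phi/Q}.$$
Substitution in (24) yields
$$\mathbb E\Psi\le Ku\sqrt{\mathbb E\Phi/Q}\le\tfrac16\mathbb E\Phi+Ku^2/Q.$$
Thus $\mathbb EY\le Ku^2/Q$, which proves (10).

### B. Positive temperature

Take $\beta=1/T$, so that $G'$ is the physical measure conditioned on $Q\ge q$. If no sector has $Q\ge q$, then (4) is trivial. Otherwise Jensen's inequality gives $\langle Y\rangle_{G'}\le\Lambda$. Since $Y\le2$,
$$\mathbb E\langle Y\rangle\le\mathbb E\Lambda_++2\operatorname{Prob}(Q<q).$$
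Together with (9) and (10), this proves (4) for $T>0$. Neither the tilt nor $V$ remains in the result.

### C. Exact ground states

At $T=0$ we use the ground-state function $W$ and treat $\beta$ as an auxiliary parameter. A ground sector $s^*$ with $Q\ge q$ maximizes $G'$. Hence $G'(s^*)\ge e^{-\mathcal S}$, where $\mathcal S$ is the Shannon entropy of $G'$. Keeping only the term $s^*$ in $\Lambda$ gives
$$
Y(s^*)\le\Lambda+\frac{\mathcal S}{\kappa N}.\tag{25}
$$

It remains to show that $\mathbb E\mathcal S/N$ is small for large $\beta$, uniformly in $W$. Draw $s^1,s^2$ from $G'$, and write $R_{ll'}=[s^ls^{l'}]$ and $a_\pm=[(s^1\mp s^2)^2]$. Integration by parts in $\mathcal J(s^1,s^1)$ gives
$$\beta\,\mathbb E\langle R_{11}^2-R_{12}^2\rangle\le2+o(1).$$
Since $a_+a_-\le2(R_{11}^2+R_{22}^2)-4R_{12}^2$, it follows that $\mathbb E\langle\min(a_+,a_-)\rangle\le3/\sqrt\beta$ for large $N$.

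Thus $s^2$ differs from one of $\pm s^1$ on at most $\delta N$ blocks on average, where $\delta=3\ell/\sqrt\beta$. The replicas are independent given $g$, so $\mathcal S$ equals the conditional entropy of $s^2$ given $s^1$. We can describe $s^2$ by the sign, the differing blocks and their values. For $\delta\le\frac12$ this gives
$$\mathbb E\mathcal S\le\ln2+N\{-\delta\ln\delta-(1-\delta)\ln(1-\delta)+\delta\ln2\ell\}.$$
Let $N\to\infty$ and then $\beta\to\infty$ in (25). The constants $K$ and $\kappa$ do not depend on $\beta$. Equations (9) and (10) therefore prove (4) at $T=0$.

## VI. Pair hopping, Coulomb forces and diluted Hubbard lattices

### A. Interactions that conserve every moment

With single sites as blocks, $K$ is an absolute constant. The Hamiltonian $H_0$ may contain any combination of the following terms, at any strength:

- uniform or random Hubbard couplings of either sign, potentials and longitudinal fields;
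- density–density interactions of any range, including the unscreened Coulomb interaction;
- pair hopping $\sum t^{(p)}_{ij}c^\dagger_{i\downarrow}c^\dagger_{i\uparrow}c_{j\uparrow}c_{j\downarrow}$ on any graph;
- further Ising interactions, such as a nonzero mean of $J_{ij}$;
- coupling of the $n_{i\alpha}$ to a separate conduction band, or to phonons with any cutoff.

In every magnetic phase of such a model the limiting weight obeys $\mathcal N(\epsilon)\le K\epsilon^2/(qJ^2)$ at $T=0$. Averaging (4) against the derivative of the Fermi function shows that the thermally averaged density of states at $E_F$ is at most $KT/(qJ^2)$.

There is a simple sufficient condition for magnetism. Suppose that $W(s)-\min W\le\Lambda_0N$ for all $s\in\{\pm1\}^N$, and that
$$\Lambda_0+T\ln3+qJ<J/2.$$
Aligning each spin in turn with the field of its predecessors gains the energy $(\frac23\sqrt{2/\pi}+o(1))JN$, which exceeds $JN/2$. A sector with $Q<q$ gains at most $(q+o(1))JN$, and there are at most $3^N$ sectors. Hence $\operatorname{Prob}(Q<q)\to0$.

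Some condition on $Q$ is necessary. Take $H_0=\epsilon L+NL(L-1)$ with $L=\sum_i\sigma_i^2$. For large $N$ the ground states have $L=0$, and all spectral weight lies at distance $\epsilon$ from the Fermi level, however small $\epsilon$ is.

### B. Single-fermion hopping

Spin-conserving hopping and Heisenberg exchange inside a block commute with $S_b$. Equation (4) thus covers Hubbard dimers, plaquettes and all larger blocks of bounded size, at any hopping strength.

Now let the fermions hop on a hypercubic lattice whose bonds are present independently, with a probability below the percolation threshold. The expected fraction of sites in clusters larger than $\ell$ is at most $Ce^{-c\ell}$ [17]. Take the clusters of size at most $\ell$ as blocks, and assume that the phase is magnetic for some fixed $\ell_0$. It is then magnetic, with the same $q$, for all larger $\ell$.

The remaining sites carry spectral weight two each. Choosing $\ell$ of order $\ln(1/u)$ gives, for small $u=\epsilon+2T$,
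$$
\limsup_{N\to\infty}\mathcal N_{\rm all\ sites}(\epsilon)\le C'\,u^2\ln^{k_0}(1/u).\tag{26}
$$
The constant $C'$ depends only on $q$ and the diluted lattice, and not on the hopping amplitudes. This includes chains with any positive concentration of missing bonds.

For the Hubbard model with $0<\mu<U$ the magnetic hypothesis holds automatically. The trace over the other sites is log-convex in the moment of an isolated site. Such a site is therefore singly occupied with conditional probability at least $\frac12$, given the moments of the other isolated sites. Isolated sites have positive density.

## VII. Summary of results and outlook

We have proved the upper half of the linear pseudogap law, in integrated form and without logarithmic loss, for every Hamiltonian that is independent of the SK couplings and conserves the moments of bounded blocks. The bound holds in every magnetic phase, both for Gibbs states and for exact ground states. Its coefficient depends only on $J$, the block size and the density of moments. The pseudogap is thus enforced by the Gaussian Ising interaction alone, and requires neither a solvable single-site problem nor additive excitation energies.

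The estimate gives no pointwise bound on $\rho$ and does not determine its slope. A matching lower bound would need further assumptions on $H_0$. Single-fermion hopping on a percolating lattice also lies outside the result, because no bounded block then has a conserved moment. Whether weak hopping of that kind fills the gap, as anticipated in Ref. [1], remains open.

## References

[1] R. Oppermann and D. Sherrington, Phys. Rev. B **67**, 245111 (2003); cond-mat/0207734.

[2] I. Pérez Castillo and D. Sherrington, *On exact mappings between fermionic Ising spin glass and classical spin glass models*, cond-mat/0506514.

[3] D. J. Thouless, P. W. Anderson and R. G. Palmer, Phil. Mag. **35**, 593 (1977).

[4] H.-J. Sommers and W. Dupont, J. Phys. C **17**, 5785 (1984).

[5] S. Pankov, Phys. Rev. Lett. **96**, 197204 (2006).

[6] P. Lopatto, *Full replica symmetry breaking in the Sherrington-Kirkpatrick model*, arXiv:2607.11756.

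[7] H.-B. Chen, *FRSB in the SK spin glass: convergence to full-interval support at zero temperature*, arXiv:2607.18032.

[8] OpenAI, *Full support of the zero-temperature Sherrington-Kirkpatrick order parameter*, preprint (2026), github.com/openai/math.

[9] A. L. Efros and B. I. Shklovskii, J. Phys. C **8**, L49 (1975).

[10] R. G. Palmer and C. M. Pond, J. Phys. F **9**, 1451 (1979).

[11] A. A. Pastor and V. Dobrosavljević, Phys. Rev. Lett. **83**, 4642 (1999).

[12] M. Müller and L. B. Ioffe, *Collective modes in quantum electron glasses and electron-assisted hopping*, arXiv:0711.2668.

[13] I. Lovas, A. Kiss, C. P. Moca and G. Zaránd, *Quantum Coulomb glass on the Bethe lattice*, arXiv:2009.02320.

[14] S. Ghirlanda and F. Guerra, J. Phys. A **31**, 9149 (1998).

[15] D. Panchenko, *The Sherrington-Kirkpatrick Model* (Springer, New York, 2013).

[16] D. Panchenko, Ann. of Math. **177**, 383 (2013).

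[17] G. Grimmett, *Percolation*, 2nd ed. (Springer, Berlin, 1999), Sec. 6.3.
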